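\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,cite}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newenvironment{pf}{\noindent{\bf Proof:}}{\ $\blacksquare$\par\medskip}

\begin{document}

\begin{center}
{\large\bf A short derivation of the reduced Wigner coefficients and\\
reduced matrix elements for $gl(m|n+1)\supset gl(m|n)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an elementary proof of the formulae of Gould, Isaac and Werry for the eigenvalues
of the $gl(m|n)$ invariants which determine reduced Wigner coefficients and reduced matrix
elements. The eigenvalues are residues of the corner entry of a resolvent, or of its
reciprocal. We compute this entry by raising a maximal vector to the highest weight vector,
each step being governed by one linear equation in one unknown.
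\end{abstract}

\section{Introduction}

Explicit matrix elements for the generators of the general linear Lie algebra go back to
Gelfand and Tsetlin \cite{GT} and to Baird and Biedenharn \cite{BB}. The characteristic
identities of Bracken and Green \cite{BG,Green} later gave an algebraic route to these
formulae \cite{Gould}, and Jarvis and Green \cite{JG} carried the identities over to Lie
superalgebras. On this basis Gould, Isaac and Werry \cite{GIW} evaluated the invariants
$c_r,\bar c_r,\gamma_r,\bar\gamma_r$ of the embedding $gl(m|n+1)\supset gl(m|n)$, and
deduced the squared reduced matrix elements $\delta_r,\bar\delta_r$. Their results have since
been applied to unitary representations \cite{GIW2,WGI} and extended to quantum supergroups
\cite{GIW3}.

The proof in \cite{GIW} uses the characteristic identities of both superalgebras, the shift
properties of vector operators, and a branching theorem obtained from an invariant
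sesquilinear form. These lead to two systems of linear equations of Cauchy type, which must
then be solved.

A second route is implicit in the literature on Yangians. Nazarov \cite{Naz} proved that the
quantum Berezinian is central, and Molev and Retakh \cite[Theorem 3.1]{MR} factorised it into
quasideterminants; see also Gow \cite{Gow}. Their factorisation exhibits the corner entry
of the resolvent of the matrix of generators as a ratio of two Berezinians. The first
product formula of Proposition \ref{main} below is therefore known, up to conventions. That
derivation rests on the Yangian relations, the decomposition of the quantum determinant and
the inversion theorem for quasiminors.

This article has two aims:
\begin{enumerate}
\item To obtain the product formula and its adjoint counterpart directly from the
commutation relations, with no characteristic identity, invariant form, Yangian or density
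argument;
\item To read off from them, by partial fractions, the main results of \cite{GIW}, namely
Theorems 3 and 4 and Corollary 5 of that paper. The corollary needs a correction of sign.
\end{enumerate}
The simplification comes from one observation. If $v$ is a $gl(m|n)$ maximal vector and $p$
is the first index with $E_{p,m+n+1}v\neq0$, then row $p$ of the equation defining the
resolvent, applied to $v$, collapses to a scalar equation. The same equation serves for the
barred and the unbarred invariants.

Several ingredients are borrowed, and are proved again here. The rules of Section
\ref{vec} are those of \cite{Green,JG,GIW}. Testing a maximal vector by applying the
generators of the last column is familiar from modular branching theory (see e.g.\
\cite{BKS}). The triangular recursion which supplies one initial value is the method of
Perelomov and Popov \cite{PP}. Finally, the fact that a raising operator changes a series of
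eigenvalues by one fractional linear factor has a well known analogue for quantum loop
algebras \cite[Proposition 3.1]{Young}.

Section \ref{pre} fixes notation and defines the invariants. Section \ref{vec} records the
commutation rules, and Section \ref{br} describes how a maximal vector is raised. The
eigenvalues are derived in Section \ref{ev} and stated in Theorems \ref{thmC} and \ref{thmG}
and Corollary \ref{corD}. The Appendix passes from submodules to subquotients.

\section{Preliminaries}\label{pre}

Put $N=m+n$ and $d=m-n$, and write $*$ for the index $N+1$. An index $p$ is even, $(p)=0$, if
$p\leq m$, and odd, $(p)=1$, if $m<p\leq *$. We set $s_p=(-1)^{(p)}$. No summation convention
is used. The generators $E_{pq}$ of $gl(m|n+1)$ have parity $(p)+(q)$ and graded brackets
\begin{equation}
[E_{pq},E_{rt}]=\delta_{qr}E_{pt}-(-1)^{((p)+(q))((r)+(t))}\delta_{pt}E_{rq}.
\label{comm}
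\end{equation}
Those with $p,q\leq N$ span $L=gl(m|n)$.

Let $V$ be the irreducible $gl(m|n+1)$ module with highest weight $\tilde\Lambda$ and highest
weight vector $v_0$. Except in the Appendix, it need not be finite dimensional. By
irreducibility, a weight vector killed by all $E_{pq}$ with $p<q\leq *$ is a multiple of
$v_0$. We call $0\neq v\in V$ a {\em maximal vector} of weight $\Lambda$ if
$$
E_{pq}v=0\quad(p<q\leq N),\qquad E_{pp}v=\Lambda_pv\quad(p\leq N).
$$
Such a vector is also an eigenvector of $E_{**}$, since $\sum_{p\leq *}E_{pp}$ is a scalar on
$V$. An irreducible $L$-module $V(\Lambda)\subseteq V$ of highest weight $\Lambda$ is
generated by a maximal vector. We write $\varepsilon_p$ for the $p$th unit weight.

As in \cite{GIW}, define matrices of size $N+1$ by
$$
B_{pq}=s_pE_{pq},\qquad \bar B_{pq}=-(-1)^{(p)(q)}E_{qp},
$$
and let $A,\bar A$ be their upper left $N\times N$ blocks. With $\psi^p=s_pE_{p*}$ and
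$\phi_p=s_pE_{*p}$ for $p\leq N$, the borders are
\begin{equation}
B_{p*}=\psi^p,\qquad B_{*p}=-s_p\phi_p,\qquad \bar B_{p*}=-\phi_p,\qquad \bar B_{*p}=-\psi^p.
\label{border}
\end{equation}
The characteristic roots belonging to $\Lambda$ and $\tilde\Lambda$ are the numbers
\begin{align*}
\alpha_p&=s_p\Lambda_p+\sum_{p<q\leq N}s_q,&
\bar\alpha_p&=-s_p\Lambda_p+\sum_{q<p}s_q&&(p\leq N),\\
\beta_p&=s_p\tilde\Lambda_p+\sum_{p<q\leq *}s_q,&
\bar\beta_p&=-s_p\tilde\Lambda_p+\sum_{q<p}s_q&&(p\leq *).
\end{align*}
For $p\leq N$ we abbreviate
$$
a_p=\alpha_p+s_p=d-\bar\alpha_p,\qquad \bar a_p=\bar\alpha_p+s_p=d-\alpha_p,\qquad
k_p=\tilde\Lambda_p-\Lambda_p.
$$
Directly from the definitions,
\begin{equation}
\beta_p=\alpha_p+s_pk_p-1,\qquad \bar\beta_p=\bar\alpha_p-s_pk_p,\qquad
\beta_p+\bar\beta_p=d-1-s_p,
\label{roots}
\end{equation}
the last also for $p=*$.

Now let
$$
P[r]=\prod_{q\leq N,\,q\neq r}\frac{A-\alpha_q}{\alpha_r-\alpha_q},\qquad
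Q[r]=\prod_{q\leq *,\,q\neq r}\frac{B-\beta_q}{\beta_r-\beta_q},
$$
and define $\bar P[r],\bar Q[r]$ by barring the matrices and the roots. As in \cite{GIW},
whenever one of these is used the roots occurring in it are assumed distinct. The shift
components of $\psi$ and $\phi$ are
$$
\psi[r]^p=\sum_{q\leq N}\psi^q\bar P[r]_{qp},\qquad
\phi[r]_p=\sum_{q\leq N}s_ps_q\,\phi_qP[r]_{qp},
$$
and the invariants to be evaluated are
$$
c_r=Q[r]_{**},\quad \bar c_r=\bar Q[r]_{**},\quad
\gamma_r=\sum_{p\leq N}s_p\phi_p\psi[r]^p,\quad
\bar\gamma_r=\sum_{p\leq N}\psi^p\phi[r]_p.
$$

\section{Vector operators and their shift components}\label{vec}

We first recall that the powers of a matrix of generators transform like the matrix itself.

\begin{lemma}\label{tensor}
Let $M$ be $B$ or $\bar B$, and let $X$ be a polynomial in $M$. Then
\begin{equation}
[M_{pq},X_{rt}]=s_q\delta_{qr}X_{pt}-(-1)^{((p)+(q))((r)+(t))}s_p\delta_{pt}X_{rq}.
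\label{rule}
\end{equation}
For $p,q\leq N$ this holds for every $X$ in the unital algebra generated by $M$ and
$\Pi={\rm diag}(1,\ldots,1,0)$.
\end{lemma}

\begin{pf}
For $X=M$ this is (\ref{comm}). Both sides vanish for $X=1$, and also for $X=\Pi$ if
$p,q\leq N$. If (\ref{rule}) holds for $X$ and $Y$, the Leibniz rule gives it for $XY$,
because the two remaining terms add up to
$$
\left((-1)^{((p)+(q))((r)+(q))}s_q-(-1)^{((p)+(q))((r)+(p))}s_p\right)X_{rq}Y_{pt},
$$
which is zero.
\end{pf}

In particular $X_{rt}$ has the same weight as $M_{rt}$, and $X_{**}$ commutes with $L$.
Moreover, for $p\leq N$ we have $[M_{pq},X_{q*}]=s_qX_{p*}$ and
$[X_{*q},M_{qp}]=s_qX_{*p}$. The sign in each of these graded brackets is
$(-1)^{(p)(q)}s_p$, so on writing them out we find
\begin{align}
B_{pq}\chi^q+\chi^q\bar B_{qp}&=s_q\chi^p
&&\mbox{for }\chi^q=\begin{cases}X_{q*},&M=B,\\X_{*q},&M=\bar B,\end{cases}
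\label{vector}\\
\bar B_{pq}\eta_q+s_ps_q\,\eta_qB_{qp}&=s_q\eta_p
&&\mbox{for }\eta_q=X_{q*},\quad M=\bar B.
\label{covector}
\end{align}
Here $p,q\leq N$, and $q=*$ is also allowed when $X$ is a polynomial in $M$.

\begin{lemma}\label{left}
Regarding $\psi$ and $\phi$ as columns, we have
$$
\psi[r]=\Bigl(\prod_{q\neq r}\frac{A-a_q}{a_r-a_q}\Bigr)\psi,\qquad
\phi[r]=\Bigl(\prod_{q\neq r}\frac{\bar A-\bar a_q}{\bar a_r-\bar a_q}\Bigr)\phi.
$$
\end{lemma}

\begin{pf}
The column $\chi=(d-A)^k\psi$ has entries $X_{q*}$, where $X=(d-\Pi B\Pi)^kB$. Summing
(\ref{vector}) over $q\leq N$ gives $\sum_q\chi^q\bar A_{qp}=((d-A)\chi)^p$. By induction,
$\sum_q\psi^q h(\bar A)_{qp}=(h(d-A)\psi)^p$ for every polynomial $h$. Since
$a_q=d-\bar\alpha_q$, the first formula follows. In the same way (\ref{covector}) gives
$\sum_qs_ps_q\phi_qh(A)_{qp}=(h(d-\bar A)\phi)_p$, and hence the second.
\end{pf}

\section{Branching conditions}\label{br}

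The following lemma is all that we need to know about the restriction of $V$ to $L$.

\begin{lemma}\label{raise}
Let $v$ be a maximal vector of weight $\Lambda$.
\begin{enumerate}
\item[(i)] If $v\notin\mathbb{C}v_0$, there is a least $p$ with $\psi^pv\neq0$, and $\psi^pv$
is a maximal vector of weight $\Lambda+\varepsilon_p$.
\item[(ii)] Repeating this step leads to a nonzero multiple of $v_0$, the index $p$ being
used $k_p$ times. For even $p$ we have $k_p\in\{0,1\}$.
\item[(iii)] The weight $\Lambda$ determines $v$ up to a scalar.
\end{enumerate}
\end{lemma}

\begin{pf}
If every $\psi^p$ kills $v$, then $v\in\mathbb{C}v_0$. Otherwise take the least $p$ with
$\psi^pv\neq0$. For $q<r\leq N$ we have $E_{qr}\psi^pv=\pm\delta_{rp}\psi^qv=0$, which proves
(i).

Each step lowers the eigenvalue of $E_{**}$ by one. These eigenvalues lie in
$\tilde\Lambda_*+\mathbb{Z}_{\geq0}$, so the process stops, and comparing weights shows that
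$p$ was used $k_p$ times. By (\ref{comm}) the $\psi^p$ commute up to sign, and
$(\psi^p)^2=0$ for even $p$. This proves (ii). It also shows that
$(\psi^1)^{k_1}\cdots(\psi^N)^{k_N}$ sends {\em every} maximal vector of weight $\Lambda$ to
a nonzero multiple of $v_0$, which proves (iii).
\end{pf}

We may now introduce the index sets of \cite{GIW}:
\begin{align*}
I&=\{p\leq m\ |\ k_p=1\}\cup\{m+1,\ldots,N\},&\tilde I&=I\cup\{*\},\\
I'&=\{p\leq m\ |\ k_p=0\}\cup\{m+1,\ldots,N\},&\tilde I'&=I'\cup\{*\}.
\end{align*}

\section{Invariants and their eigenvalues}\label{ev}

Consider the resolvents $G(u)=(u-B)^{-1}$ and $\bar G(u)=(u-\bar B)^{-1}$. These, and all
rational functions of $u$, are expanded as formal series in $u^{-1}$.

\begin{prop}\label{main}
On a maximal vector of weight $\Lambda$, the corner entries $G_{**}(u)$ and $\bar G_{**}(u)$
take the respective values
\begin{equation}
g_\Lambda(u)=\frac{\prod_{p\in I}(u-a_p)}{\prod_{p\in\tilde I}(u-\beta_p)},\qquad
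\bar g_\Lambda(u)=\frac{\prod_{p\in I'}(u-\bar a_p)}{\prod_{p\in\tilde I'}(u-\bar\beta_p)}.
\label{g}
\end{equation}
The roots need not be distinct.
\end{prop}

\begin{pf}
We treat both resolvents together. For $q\leq *$, let $\chi^q$ stand either for $G_{q*}(u)$
or for $\bar G_{*q}(d-1-u)$. In both cases (\ref{vector}) holds, and
\begin{equation}
\sum_{q\leq *}B_{pq}\chi^q=u\chi^p\qquad(p\leq N).
\label{row}
\end{equation}
In the first case this is an entry of $(u-B)G(u)=1$. In the second, the definition of
$\bar G$ gives $\sum_q\chi^q\bar B_{qp}=(d-1-u)\chi^p$, and we subtract this from the sum of
(\ref{vector}) over $q\leq *$.

\medskip
{\em One step.} Since $\chi^*$ commutes with $L$, Lemma \ref{raise}(iii) shows that it acts on
a maximal vector $v$ of weight $\Lambda$ by a scalar series $f_\Lambda$. Let $v$ and $p$ be
as in Lemma \ref{raise}(i). By (\ref{border}), equation (\ref{vector}) with second index $*$
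says that $\chi^q=\chi^*\psi^q-\psi^q\chi^*$ for $q\leq N$. Hence
$$
\chi^qv=0\quad(q<p),\qquad \chi^pv=(f_{\Lambda+\varepsilon_p}-f_\Lambda)\,\psi^pv.
$$
For $p\leq q\leq N$ we have $\bar B_{qp}v=-\delta_{pq}s_p\Lambda_pv$, so (\ref{vector}) gives
$$
B_{pq}\chi^qv=(s_q+\delta_{pq}s_p\Lambda_p)\,\chi^pv.
$$
These coefficients add up to $a_p$. Thus (\ref{row}) applied to $v$ reads
$(u-a_p)\chi^pv=f_\Lambda\psi^pv$, that is,
\begin{equation}
f_\Lambda=\frac{u-a_p}{u-a_p+1}\,f_{\Lambda+\varepsilon_p}.
\label{step}
\end{equation}

\medskip
{\em All steps.} Raise $v$ to $v_0$ as in Lemma \ref{raise}(ii). A step with index $p$ adds
$s_p$ to $a_p$ and leaves the other $a_q$ unchanged. For odd $p$, the $k_p$ factors
(\ref{step}) therefore telescope to $(u-a_p)/(u-a_p+k_p)$. The same expression is valid for
even $p$, where $k_p\leq1$. By (\ref{roots}) we have $a_p-k_p=\beta_p$ for $p\in I$, while
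$k_p=0$ for $p\notin I$. Writing $f_0$ for the value of $\chi^*$ on $v_0$, we obtain
\begin{equation}
f_\Lambda=f_0\prod_{p\in I}\frac{u-a_p}{u-\beta_p}.
\label{tel}
\end{equation}

\medskip
{\em Initial values.} For $q\leq N$ the entry $G_{q*}$ has positive weight and so kills $v_0$.
The corner entry of $(u-B)G=1$ then gives $G_{**}(u)v_0=(u-\beta_*)^{-1}v_0$. With
(\ref{tel}) this proves the first formula.

For the second, write $\bar G_{pp}(u)v_0=x_pv_0$ and apply the $(p,p)$ entry of
$\bar G\cdot(u-\bar B)=1$ to $v_0$. For $q>p$ we have $\bar B_{qp}v_0=0$. For $q<p$ we have
$\bar G_{pq}v_0=0$ by weight, so by (\ref{rule})
$$
\bar G_{pq}\bar B_{qp}v_0=[\bar G_{pq},\bar B_{qp}]v_0=s_q(x_p-x_q)v_0.
$$
Hence $(u-\bar\beta_p)x_p=y_p$, where $y_p=1-\sum_{q<p}s_qx_q$. Since $y_1=1$ and
$y_{p+1}=y_p-s_py_p/(u-\bar\beta_p)$, it follows that
\begin{equation}
y_p=\prod_{q<p}\frac{u-\bar\beta_q-s_q}{u-\bar\beta_q}.
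\label{pp}
\end{equation}
This determines $x_*$. Replacing $u$ by $d-1-u$ in (\ref{tel}) and using (\ref{roots}), we
find that the value of $\bar G_{**}(u)$ on $v$ is
\begin{equation}
\frac{1}{u-\bar\beta_*}\;\prod_{p\leq N}\frac{u-\bar\beta_p-s_p}{u-\bar\beta_p}\;
\prod_{p\in I}\frac{u-\bar\alpha_p+1}{u-\bar\beta_p-s_p}.
\label{gbar}
\end{equation}
An even $p\in I$ has $\bar\beta_p=\bar\alpha_p-1$ and contributes $1$. An even $p\notin I$
has $\bar\beta_p=\bar\alpha_p$ and contributes $(u-\bar a_p)/(u-\bar\beta_p)$, as does every
odd $p\leq N$. Thus (\ref{gbar}) equals $\bar g_\Lambda(u)$.
\end{pf}

The corner entries commute with $L$, so they take the values (\ref{g}) on the whole
$L$-module generated by $v$. It only remains to take residues.

Suppose that the $\beta_p$ are distinct. Let $\rho_p$ be the residue of $g_\Lambda$ at
$\beta_p$, which is zero for $p\notin\tilde I$. As $g_\Lambda$ vanishes at infinity,
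$g_\Lambda(u)=\sum_p\rho_p/(u-\beta_p)$. Comparing coefficients of $u^{-k-1}$ shows that
$(B^k)_{**}$ takes the value $\sum_p\rho_p\beta_p^k$. Hence $h(B)_{**}$ takes the value
$\sum_p\rho_ph(\beta_p)$ for every polynomial $h$. The polynomial defining $Q[r]$ has
$h(\beta_p)=\delta_{pr}$, so $c_r=\rho_r$. The same argument shows that $\bar c_r$ is the
residue of $\bar g_\Lambda$ at $\bar\beta_r$. We have proved the following, which is Theorem 3
of \cite{GIW}.

\begin{thm}\label{thmC}
On the $gl(m|n)$ module generated by a maximal vector of weight $\Lambda$, and in particular
on an irreducible module $V(\Lambda)\subseteq V$,
\begin{align*}
c_r&=\frac{\prod_{q\in I}(\beta_r-\alpha_q-s_q)}
{\prod_{q\in\tilde I,\,q\neq r}(\beta_r-\beta_q)},\qquad r\in\tilde I,\\
\bar c_r&=\frac{\prod_{q\in I'}(\bar\beta_r-\bar\alpha_q-s_q)}
{\prod_{q\in\tilde I',\,q\neq r}(\bar\beta_r-\bar\beta_q)},\qquad r\in\tilde I'.
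\end{align*}
For the remaining $r$ these invariants vanish.
\end{thm}

For $\gamma_r$ and $\bar\gamma_r$ we pass to reciprocals. By block elimination, valid over any
ring, the inverse of the corner entry of $(u-B)^{-1}$ is the Schur complement of $u-A$, and
likewise with bars. In view of (\ref{border}),
\begin{align*}
G_{**}(u)^{-1}&=u-B_{**}+\sum_{p\leq N}s_p\phi_p\left((u-A)^{-1}\psi\right)^p,\\
\bar G_{**}(u)^{-1}&=u-\bar B_{**}-\sum_{p\leq N}\psi^p\left((u-\bar A)^{-1}\phi\right)_p.
\end{align*}
Suppose that the $\bar\alpha_q$, or equivalently the $a_q$, are distinct. Let $\kappa_q$ be
the residue of $1/g_\Lambda$ at $a_q$, which is zero for $q\notin I$. Then $1/g_\Lambda$ is a
polynomial plus $\sum_q\kappa_q/(u-a_q)$. Comparing negative powers of $u$ shows that
$\sum_ps_p\phi_p(h(A)\psi)^p$ takes the value $\sum_q\kappa_qh(a_q)$ for every polynomial $h$.
Lemma \ref{left} now gives $\gamma_r=\kappa_r$. In the same way $\bar\gamma_r$ is minus the
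residue of $1/\bar g_\Lambda$ at $\bar a_r$. This proves Theorem 4 of \cite{GIW}:

\begin{thm}\label{thmG}
On the modules of Theorem \ref{thmC}, with $a_q=\alpha_q+s_q$ and
$\bar a_q=\bar\alpha_q+s_q$,
\begin{align*}
\gamma_r&=\frac{\prod_{q\in\tilde I}(a_r-\beta_q)}{\prod_{q\in I,\,q\neq r}(a_r-a_q)},
\qquad r\in I,\\
\bar\gamma_r&=-\frac{\prod_{q\in\tilde I'}(\bar a_r-\bar\beta_q)}
{\prod_{q\in I',\,q\neq r}(\bar a_r-\bar a_q)},\qquad r\in I'.
\end{align*}
For the remaining $r$ these invariants vanish.
\end{thm}

The squared reduced matrix elements are defined in \cite{GIW} by
$\delta_r\psi[r]=\psi[r]\gamma_r$ and $\bar\delta_r\phi[r]=\phi[r]\bar\gamma_r$. In other
words they are $\gamma_r$ and $\bar\gamma_r$ expressed in the labels reached after the shift,
which is $+\varepsilon_r$ for $\psi[r]$ and $-\varepsilon_r$ for $\phi[r]$ \cite{Green,JG}. As
functions of the labels, then,
$$
\delta_r(\Lambda)=\gamma_r(\Lambda-\varepsilon_r),\qquad
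\bar\delta_r(\Lambda)=\bar\gamma_r(\Lambda+\varepsilon_r).
$$
For $r\in I'$, replacing $\Lambda$ by $\Lambda-\varepsilon_r$ turns $a_r$ into $\alpha_r$. If
$r$ is even it also adds $r$ to $I$, but the resulting factor $\alpha_r-\beta_r$ equals $1$
by (\ref{roots}). For $r\in I$, replacing $\Lambda$ by $\Lambda+\varepsilon_r$ turns
$\bar a_r$ into $\bar\alpha_r$, and the extra factor for even $r$ is
$\bar\alpha_r-\bar\beta_r=1$. Thus
$$
\delta_r=\frac{\prod_{q\in\tilde I}(\alpha_r-\beta_q)}
{\prod_{q\in I,\,q\neq r}(\alpha_r-a_q)},\qquad
\bar\delta_r=-\frac{\prod_{q\in\tilde I'}(\bar\alpha_r-\bar\beta_q)}
{\prod_{q\in I',\,q\neq r}(\bar\alpha_r-\bar a_q)}.
$$
Eliminating the barred roots puts these in the form used in \cite{GIW}.

\begin{cor}\label{corD}
The squared reduced matrix elements are
\begin{align*}
\delta_r&=(-1)^{|I|+1}\,\frac{\prod_{q\in\tilde I}(\beta_q-\alpha_r)}
{\prod_{q\in I,\,q\neq r}(\alpha_r-\alpha_q-s_q)},\qquad r\in I',\\
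\bar\delta_r&=(-1)^{|I'|+1}s_r\,\frac{\prod_{q\in\tilde I'}(\beta_q-\alpha_r+s_q-s_r+1)}
{\prod_{q\in I',\,q\neq r}(\alpha_r-\alpha_q+s_r)},\qquad r\in I.
\end{align*}
\end{cor}

{\bf Remark:} Corollary 5 of \cite{GIW} prints the prefactors $(-1)^{|I|}$ and $(-1)^{|I'|}$.
These differ from ours for $\delta_r$, and for $\bar\delta_r$ with $r$ even. The vector
representation with $m=1$, $n=0$ confirms the signs above. There $\psi[1]=E_{12}$ and
$\phi[1]=E_{21}$, while $\gamma_1=E_{21}E_{12}$ and $\bar\gamma_1=E_{12}E_{21}$. The defining
relations force $\delta_1=1$ on the first basis vector and $\bar\delta_1=1$ on the second.
Corollary \ref{corD} gives $1$ in both cases, and the printed prefactors give $-1$.

\section{Concluding remarks}

All of the eigenvalue formulae come from the single relation (\ref{step}). The invariants
$c_r,\bar c_r$ belong to the poles of the two functions (\ref{g}), and
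$\gamma_r,\bar\gamma_r$ to their zeros. No unitarity, typicality or complete reducibility was
assumed.

Distinctness of the roots entered only through the definitions of the invariants and the
final partial fractions. When roots coincide, Proposition \ref{main} still gives the
eigenvalues of $(B^k)_{**}$ and of $\sum_{p,q\leq N}B_{*p}(A^k)_{pq}B_{q*}$, as the
coefficients of $u^{-k-1}$ in $g_\Lambda$ and $-1/g_\Lambda$ respectively. These are the
invariants $\tau_k$ and $\sigma_k$ treated recursively in Appendix C of \cite{GIW}.

\section*{Appendix}

As in \cite{GIW}, we have worked with submodules $V(\Lambda)\subseteq V$. Since $V$ need not
be completely reducible over $L$, we add that the formulae also hold on subquotients.

\begin{prop}
Let $V$ be finite dimensional, and let $V(\Lambda)$ be an irreducible $L$-subquotient with
$k_p\in\{0,1\}$ for even $p$. Let $T$ be one of $c_r,\bar c_r,\gamma_r,\bar\gamma_r$, formed
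with the roots of $\Lambda$ and $\tilde\Lambda$. If $T$ acts on this subquotient with
eigenvalue $t$, then $t$ is given by Theorem \ref{thmC} or \ref{thmG}.
\end{prop}

\begin{pf}
By (\ref{rule}), the coefficients of $z(u)=1-\sum_{p\leq N}s_p\left((u-\bar A)^{-1}\right)_{pp}$
are central in $U(L)$. The calculation leading to (\ref{pp}), carried out for $L$, shows that
on a module of highest weight $\Lambda$ this series takes the value
$$
z_\Lambda(u)=\prod_{p\leq N}\frac{u-\bar a_p}{u-\bar\alpha_p}
=\frac{F_\Lambda(u)}{F_\Lambda(u-1)},\qquad
F_\Lambda(u)=\frac{\prod_{m<p\leq N}(u-\bar a_p)}{\prod_{p\leq m}(u-\bar\alpha_p)}.
$$
The operator $T$ and the coefficients of $z(u)$ commute with each other and with $L$. Their
joint eigenvalue $(t,z_\Lambda)$ occurs on a subquotient, so it has a nonzero joint
eigenspace in $V$. This is an $L$-submodule, and so contains a maximal vector, whose weight
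$\Lambda'$ satisfies $z_{\Lambda'}=z_\Lambda$. The rational function $F_{\Lambda'}/F_\Lambda$
then has period one and tends to $1$ at infinity, so $F_{\Lambda'}=F_\Lambda$.

By (\ref{roots}) and (\ref{g}),
$$
\bar g_\Lambda(u)=F_\Lambda(u)\,
\frac{\prod_{p\leq m}(u-\bar\beta_p-1)}{\prod_{m<p\leq *}(u-\bar\beta_p)},
$$
and by (\ref{gbar}) the ratio $\bar g_\Lambda(u)/g_\Lambda(d-1-u)$ does not depend on
$\Lambda$. Hence $\bar g_{\Lambda'}=\bar g_\Lambda$ and $g_{\Lambda'}=g_\Lambda$. On this
maximal vector the corner entries therefore take the values $g_\Lambda$ and
$\bar g_\Lambda$, and the residue calculations of Section \ref{ev} give $t$.
\end{pf}

\end{document}
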